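\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\dis}{\mathrm{d}}
\newcommand{\iso}{\mathrm{ISO}(X)}
\newcommand{\isom}{\mathrm{ISO}_{\m}(X)}
\newcommand{\fix}[1]{\mathrm{Fix}(#1)}
\newcommand{\G}{\mathsf{G}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mms}{\mathsf{mms}}
\newcommand{\RCD}{\mathsf{RCD}^*}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\FIX}{\mathsf{FIX}}
\newcommand{\conda}{\textup{($\mathsf{a}$)}}

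\begin{document}
\title{A short proof that the isometry group of an $\RCD$-space is Lie}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sosa's criterion for the isometries, or the
measure-preserving isometries, of a metric measure space with almost everywhere
Euclidean tangent cones to form a Lie group. The equivariant blow-up of the
earlier proofs is replaced by one estimate, which follows from the triangle
inequality. The assumption on closed balls and the bound on the dimension of the
tangent cones are no longer needed. We recover the Lie property for
$\RCD$-spaces.
\end{abstract}
\maketitle

\section{Introduction}

We give a short proof of a theorem of Sosa \cite{So}, which decides from the
measure of fixed point sets whether the automorphism groups of a metric measure
space are Lie groups. We also shorten the passage from this theorem to spaces
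with a curvature-dimension condition.

That isometries form a Lie group is due to Myers and Steenrod \cite{My-St} for
Riemannian manifolds, to Fukaya and Yamaguchi \cite{Fu-Ya-94} for Alexandrov
spaces, and to Cheeger, Colding, and Naber \cite{Ch-Co,Co-Na} for Ricci limit
spaces. The case of $\RCD$-spaces was settled independently by Guijarro and
Santos-Rodr\'iguez \cite{Gu-Sa} and by Sosa \cite{So}.

Throughout, a metric measure space, or $\mms$, is a complete separable metric
space $(X,\dis)$ together with a Borel measure $\m$ that gives every ball finite
positive mass. We write $\iso$ for the group of isometries, $\isom$ for the
subgroup that preserves $\m$, $\I$ for the identity, and $\fix{g}$ for the set of
points fixed by $g$.

\begin{thm}[$\mms$ with Lie automorphism groups]\label{th:main}
Suppose that the $\mms$ $(X,\dis,\m)$ is locally compact and has $\m$-a.e.\
Euclidean tangent cones. A group $\G\in\{\iso,\isom\}$ is a Lie group if and only
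if the following holds.

\conda{} For some ball $B_s(x)$ and some number $0<\FIX<\m(B_s(x))$,
\[
\m(\fix{g}\cap B_s(x))<\FIX\qquad\text{for all } g\in\G\setminus\{\I\}.
\]
In particular, $\isom$ is a Lie group whenever $\iso$ is one.
\end{thm}

This is \cite[Theorem 1.1]{So} with two hypotheses removed. Closed balls need
not be the closures of open balls, and the tangent cones may have unbounded
dimension. The proof also works for normed tangent cones, see Remark
\ref{rm:general}. As in \cite{So}, there are the following consequences, in which
$K\in\RR$ and $N\in[1,\infty)$.

\begin{cor}[$\RCD$-spaces]\label{co:rcd}
Both $\iso$ and $\isom$ are Lie groups if $X$ is an $\RCD(K,N)$-space.
\end{cor}

\begin{cor}[$\CD$-, $\CD^*$-, and $\MCP$-spaces]\label{co:mcp}
The same is true if $X$ is an essentially non-branching $\CD(K,N)$-,
$\CD^*(K,N)$-, or $\MCP(K,N)$-space with $\m$-a.e.\ Euclidean tangent cones.
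\end{cor}

In both cases condition \conda{} comes from optimal transport; compare
\cite[Theorem 1.4 and Lemma 4.1]{So}.

\begin{thm}\label{th:transport}
Let $(X,\dis,\m)$ be an $\mms$ in which every optimal plan between measures
$\mu_0,\mu_1\in\mathcal P_2(X)$ with $\mu_0\ll\m$ is induced by a map. Then
$\m(\fix{g})=0$ for every isometry $g\neq\I$, so \conda{} holds.
\end{thm}

Let us explain the proof of Theorem \ref{th:main} and compare it with the earlier
ones. By the theorem of Gleason and Yamabe, the task is to understand small
subgroups. The known method is that of Cheeger and Colding
\cite[Theorem 4.5]{Ch-Co}, which is followed in \cite{So}, in \cite{Gu-Sa}, and in
later work such as \cite[Section 2.1]{Pa-Ro}. It argues by contradiction in four
steps. First, the displacement of a group on a ball is shown to be continuous in
the radius. Second, the intermediate value theorem selects scales at which the
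displacement is a prescribed fraction of the radius. Third, the compactness
theorem for equivariant Gromov--Hausdorff convergence \cite{Fu-Ya-92} yields a
limit group acting on $\RR^k$. Fourth, the displacement is passed to the limit,
where it contradicts a property of groups of Euclidean motions.

We replace all four steps by one observation: \emph{the points $y$ and $g(y)$ are
equally far from every orbit of a group containing $g$.} In an almost Euclidean
ball, prolong the segment from $g(y)$ through $y$ to a point $p$. If the orbit of
$p$ is small, then all of it is closer to $y$ than to $g(y)$, by nearly
$\dis(y,g(y))$. Hence $\dis(y,g(y))$ cannot exceed the errors in this picture.
Counting the errors shows that a small bound on the displacement is halved when
the ball is halved, so the group fixes the center. Dominated convergence then
leads to condition \conda{}.

The reduction to small subgroups and the comparison of displacement with radius
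are taken from the works just cited. The fact that small groups fix regular
points is implicit in them, and is a relative of Newman's theorem \cite{Ne}. The
easier implication, from large fixed point sets to small subgroups, follows the
idea of \cite[Proposition 3.6]{So}. Our contribution is the direct estimate of
Lemma \ref{lm:half} and the shorter route that it allows.

Section \ref{se:pre} fixes definitions and states the results that we quote.
Section \ref{se:small} contains the whole geometric argument, and the statements
above are deduced in Section \ref{se:proof}. Section \ref{se:ex} gives two
examples, which are not needed in the proofs.

\section{Preliminaries}\label{se:pre}

\subsection{Metric measure spaces}
The ball $B_r(x)$ is open, and isometries are surjective. Groups of isometries
carry the compact-open topology. By equicontinuity this is also the topology of
pointwise convergence, and it is metrizable since $X$ is separable.

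The space has \emph{$\m$-a.e.\ Euclidean tangent cones} if $\m$-almost every point
$x$ is \emph{regular}, meaning that the blow-ups at $x$ converge to some $\RR^k$,
$k=k(x)$. As in \cite[Section 2.1]{So}, we use this in the form
\begin{equation}\label{eq:regular}
\dis_{\mathsf{GH}}\big(B_r(x),B^k_r(0)\big)=o(r)\qquad\text{as } r\to0,
\end{equation}
where $B_r^k(0)\subset\RR^k$ is the Euclidean ball. One fixed accuracy will be
enough for us.

\begin{dfn}\label{df:flat}
A ball $B_r(x)$ is \emph{flat} if, after $\dis$ is rescaled so that $r=300$, there
is a map $y\mapsto y'$ from the ball to a normed space such that
\begin{enumerate}[\upshape(F1)]
\item $x'=0$, and $\big|\,\|y'-z'\|-\dis(y,z)\,\big|\leq1$ for all $y,z$ in the ball;
\item every vector of norm at most $290$ is within distance $1$ of some $y'$.
\end{enumerate}
\end{dfn}

All sufficiently small balls centered at a regular point are flat. Indeed,
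\eqref{eq:regular} gives maps $y\mapsto y'$ from $B_r(x)$ to $B^k_r(0)$ with
distortion $o(r)$ and $o(r)$-dense image. Then $B_r^k(0)$ lies within distance
$r+o(r)$ of $x'$, which forces $\|x'\|=o(r)$. So $y\mapsto y'-x'$ has the required
properties when $r$ is small.

\subsection{Lie groups}
A Lie group is finite dimensional, and may be disconnected or discrete. A
topological group has \emph{small subgroups} if each neighborhood of the identity
contains a non-trivial subgroup.

\begin{thm}[Gleason (1952) \cite{Gl}, Yamabe (1953) \cite{Ya}]\label{th:GY}
The Lie groups are exactly the locally compact Hausdorff groups without small
subgroups.
\end{thm}

We apply this as follows.

\begin{cor}\label{co:GY}
Let $X$ be a separable, locally compact metric space. A closed subgroup
$\G\leq\iso$ is a Lie group if and only if it has no small subgroups.
\end{cor}

\begin{proof}
We only have to see that $\G$ is locally compact if it has no small subgroups. If
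$X$ is proper, then $\iso$ is locally compact by the Arzel\`a--Ascoli theorem. For
general $X$ we quote a theorem of Kwiatkowska and Solecki \cite{Kw-So}: every
neighborhood of the identity in a closed subgroup $\G\leq\iso$ contains a closed
subgroup $H$ for which the space $\G/H$ is locally compact.\footnote{This is often
stated for full isometry groups of separable, locally compact metric spaces. That
class of groups is stable under taking closed subgroups, by
\cite[Theorem 6.3]{Ga-Ke}.} If there are no small subgroups, then $H=\{\I\}$ for a
suitable neighborhood.
\end{proof}

\begin{rmk}
The proof in \cite{So} treats $X$ as proper, and the spaces of Corollaries
\ref{co:rcd} and \ref{co:mcp} are proper. In that case \cite{Kw-So} is not needed.
We quote it only because properness does not follow from the stated hypotheses of
\cite[Theorem 1.1]{So}, see Example \ref{ex:rays}.
\end{rmk}

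\subsection{Curvature-dimension conditions}
Nothing in this subsection is used for Theorem \ref{th:main}. Let
$\mathcal P_2(X)$ be the set of Borel probability measures with finite second
moment. A \emph{plan} between $\mu_0,\mu_1\in\mathcal P_2(X)$ is a measure $\sigma$
on $X\times X$ with these marginals. It is \emph{optimal} if it minimizes the cost
$\int\dis^2\,\mathrm d\sigma$, and it is \emph{induced by a map} if it is
concentrated on the graph of a Borel map $X\to X$.

The curvature conditions are defined in the papers cited below. By the
Bishop--Gromov inequality, the spaces of Corollaries \ref{co:rcd} and
\ref{co:mcp} are locally doubling and proper. We need two further facts, the same
as in \cite{So}.

\begin{thm}[Optimal maps. Gigli--Rajala--Sturm \cite{Gi-Ra-St},
Cavalletti--Mondino \cite{Ca-Mo}]\label{th:maps}
Let $X$ be an $\RCD(K,N)$-space, or an essentially non-branching $\CD(K,N)$-,
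$\CD^*(K,N)$-, or $\MCP(K,N)$-space, with $N<\infty$. If
$\mu_0,\mu_1\in\mathcal P_2(X)$ and $\mu_0\ll\m$, then the optimal plan between
them is unique and is induced by a map.
\end{thm}

\begin{thm}[Euclidean tangent cones. Mondino--Naber \cite{Mo-Na}]\label{th:MN}
In an $\RCD(K,N)$-space with $N<\infty$, $\m$-almost every point is regular.
\end{thm}

\section{Metric measure spaces with small groups of isometries}\label{se:small}

We show that a small group fixes the center of a family of flat balls, and then
characterize small cyclic groups by their fixed point sets. The
\emph{displacement} of a subgroup $\Lambda\leq\iso$ on a set $A\subset X$ is
\[
D_\Lambda(A):=\sup\{\dis(y,g(y)) : y\in A,\ g\in\Lambda\}.
\]

\begin{lemma}[Halving the displacement]\label{lm:half}
If $B_r(x)$ is flat and $D_\Lambda(B_r(x))\leq r/30$, then
$D_\Lambda(B_{r/2}(x))\leq r/60$.
\end{lemma}

\begin{proof}
Rescale so that $r=300$. Then $\Lambda$ moves each point of $B_{300}(x)$ by at most
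$10$. Let $y\in B_{150}(x)$, $g\in\Lambda$, and $z:=g(y)\in B_{160}(x)$. We must show
that $\dis(y,z)\leq5$.

Put $v:=y'-z'$. By (F1), $\|y'+12v\|\leq151+12\cdot11=283$. By (F2) there is
$p\in B_{300}(x)$ with $\|p'-(y'+12v)\|\leq1$, and then $\dis(x,p)\leq285$. Let $q$
be any point of the orbit $\Lambda p$. Since $\dis(p,q)\leq10$, we have
$q\in B_{300}(x)$ and $\|q'-p'\|\leq11$. Thus $q'=y'+12v+12w$ for some $w$ with
$\|w\|\leq1$, which gives
\[
q'-y'=12(v+w),\qquad q'-z'=13(v+w)-w.
\]
By the triangle inequality,
\[
\|q'-z'\|-\|q'-y'\|\ \geq\ \|v+w\|-1\ \geq\ \|y'-z'\|-2 .
\]
Applying (F1) three times, we obtain
\[
\dis(z,q)\ \geq\ \dis(y,q)+\dis(y,z)-5\qquad\text{for all } q\in\Lambda p .
\]
Take the infimum over $q$. The isometry $g$ preserves $\Lambda p$ and sends $y$ to
$z$, so $\dis(z,\Lambda p)=\dis(y,\Lambda p)$. Hence $\dis(y,z)\leq5$.
\end{proof}

\begin{prop}\label{pr:equiv}
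Let $(X,\dis,\m)$ be as in Theorem \ref{th:main}. For a sequence $(g_n)$ of
isometries the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item Each neighborhood of $\I$ contains the cyclic group $\langle g_n\rangle$ for
all large $n$.
\item $\m(B\setminus\fix{g_n})\to0$ for each ball $B$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (i), and let $x$ be a regular point. Choose $\delta>0$ such that
$B_\delta(x)$ has compact closure and $B_r(x)$ is flat for all $r\leq\delta$. For
all large $n$ we have $D_{\langle g_n\rangle}(B_\delta(x))\leq\delta/30$. For these
$n$, applying Lemma \ref{lm:half} $j$ times gives
$\dis(x,g_n(x))\leq2^{-j}\delta/30$ for every $j$, so $g_n(x)=x$. Therefore the
indicator functions of the open sets $X\setminus\fix{g_n}$ tend to zero $\m$-almost
everywhere, and (ii) follows by dominated convergence.

Assume (ii), and let $y\in X$ and $t>0$. Since $\m(B_t(y))>0$, for all large $n$ the
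ball $B_t(y)$ contains a fixed point $z_n$ of $g_n$. Then every
$h\in\langle g_n\rangle$ satisfies
\[
\dis(y,h(y))\leq\dis(y,z_n)+\dis(h(z_n),h(y))<2t .
\]
As the topology is that of pointwise convergence, this proves (i).
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

We first check that Corollary \ref{co:GY} applies to $\isom$; compare
\cite[Lemma 4.5]{So}.

\begin{lemma}\label{lm:closed}
The subgroup $\isom$ is closed in $\iso$.
\end{lemma}

\begin{proof}
Let $g_n\to g$ with $g_n\in\isom$, and let $O$ be open. Then
$g^{-1}(O)\subset\liminf_n g_n^{-1}(O)$, so $\m(g^{-1}(O))\leq\m(O)$ by Fatou's
lemma. The same argument for $g_n^{-1}\to g^{-1}$ and the open set $g^{-1}(O)$
gives the reverse inequality. Thus $g_\#\m$ and $\m$ agree on open sets. Being
finite on balls, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lm:closed} and Corollary \ref{co:GY}, $\G$ fails to be a Lie group
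exactly when it has small subgroups. Since $\G$ is metrizable, this means that
some sequence in $\G\setminus\{\I\}$ satisfies (i) of Proposition \ref{pr:equiv},
or equivalently (ii).

It remains to see that such a sequence exists exactly when \conda{} fails. If
\conda{} holds, then
\[
\m(B_s(x)\setminus\fix{g})>\m(B_s(x))-\FIX>0
\qquad\text{for all } g\in\G\setminus\{\I\},
\]
which excludes (ii). If \conda{} fails, fix $x$, take $s=n$, and take $\FIX$ within
$1/n$ of $\m(B_n(x))$. We get $g_n\in\G\setminus\{\I\}$ with
$\m(B_n(x)\setminus\fix{g_n})\leq1/n$, and this sequence satisfies (ii).

The last assertion holds because \conda{} for $\iso$ implies \conda{} for $\isom$.
\end{proof}

\begin{rmk}\label{rm:general}
The proof applies to every closed subgroup of $\iso$. Of the hypothesis on tangent
cones it uses only that, at $\m$-almost every point, all sufficiently small balls
are flat. The normed space in Definition \ref{df:flat} may depend on both the
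point and the radius. We do not treat the variant for other tangent cones, such as
Carnot groups, that is indicated in \cite[Remark 4.6]{So}.
\end{rmk}

For Theorem \ref{th:transport} we use the two measures chosen in
\cite[Lemma 4.1]{So}. They form the familiar kind of example in which all plans
have the same cost, so no geodesics are needed.

\begin{proof}[Proof of Theorem \ref{th:transport}]
Suppose that $g(x)\neq x$ and that $\fix{g}$ contains a bounded Borel set $A$ with
$\m(A)>0$. Let $\mu_0:=\m(A)^{-1}\m|_A$ and
$\mu_1:=\frac12(\delta_x+\delta_{g(x)})$. Since $\dis(a,x)=\dis(a,g(x))$ for
$a\in A$, every plan between them has cost $\int\dis(a,x)^2\,\mathrm d\mu_0(a)$. So
$\mu_0\otimes\mu_1$ is optimal. But it gives mass at most $1/2$ to the graph of any
Borel map, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{co:rcd} and \ref{co:mcp}]
These spaces are locally compact, and they satisfy \conda{} by Theorems
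\ref{th:maps} and \ref{th:transport}. Almost every point is regular, by Theorem
\ref{th:MN} or by assumption. Hence Theorem \ref{th:main} applies.
\end{proof}

\section{Metric measure spaces with $\iso$ not a Lie group}\label{se:ex}

The first example illustrates Proposition \ref{pr:equiv}. The second explains why
Corollary \ref{co:GY} is not stated for proper spaces only.

\begin{example}[{cf.\ \cite[Example 5.1]{So}}]
Glue circles of lengths $2^{-n}$, $n\in\N$, at one point, and use the length metric
and the length measure. All points but the gluing point are regular. Let $g_n$
reflect the $n$th circle, keeping the gluing point and the other circles fixed.
Then $g_n\in\isom$ and $\m(X\setminus\fix{g_n})=2^{-n}$. So \conda{} fails and
neither group is a Lie group. Each point is fixed by all but at most one $g_n$.
\end{example}

\begin{example}\label{ex:rays}
Let $X=[0,\infty)\times\N$, with the measure $2^{-i}e^{-s}\,\mathrm ds$ on the $i$th
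ray, and set
\[
\dis\big((s,i),(t,j)\big):=
\begin{cases}
1-e^{-|s-t|}&\text{if } i=j,\\
1+e^{-s}+e^{-t}&\text{if } i\neq j.
\end{cases}
\]
The triangle inequality follows from the concavity of $u\mapsto1-e^{-u}$ and from
$|e^{-s}-e^{-t}|\leq1-e^{-|s-t|}<1$. This is a locally compact $\mms$, and all
points with $s>0$ are regular. Every $y\neq x$ is a limit of points strictly closer
to $x$: move $y$ towards $x$ if they lie on the same ray, and towards infinity
otherwise. Hence closed balls are the closures of the open ones.

Nevertheless, $X$ is neither proper nor connected, and $\iso$ is not locally
compact. Indeed, each neighborhood of $\I$ contains, for some $n$, all the
isometries that exchange the $n$th ray with a later one and fix the rest. These
send $(0,n)$ to points at mutual distance $3$, so they have no convergent
subsequence.
\end{example}

\end{document}
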